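\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conv}[theo]{Convention}
\newtheorem{qu}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Lie relators of Burnside groups\\ and the finite basis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textit{Résumé : } Nous montrons que les relations de l'anneau de Lie gradué du groupe de Burnside libre de rang dénombrable ne découlent pas d'un nombre fini d'entre elles lorsque l'exposant est divisible par $4$. En exposant $4$, nous exhibons une suite infinie de relations indépendantes modulo toutes les relations multilinéaires.

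\medskip
\noindent\textit{Abstract: } We show that the Lie relators of groups of exponent $e$ do not follow from finitely many of them when $4$ divides $e$. For exponent $4$ we give an explicit infinite sequence of relators which is independent modulo all multilinear relators. In particular, for every $n\geq 3$, the Gupta--Newman bound $3n-2$ for the class of an $n$-generator group of exponent $4$ cannot be deduced from the Lie relators in fewer than $n$ variables.

\medskip
\noindent\textit{Mathematics Subject Classification: } 20F50, 20F40, 17B01; secondary: 20E10, 20D15.

\medskip
\noindent\textit{Keywords: } Burnside groups, Lie relators, finite basis problem, groups of exponent four, Temperley--Lieb relations.

\tableofcontents

\section*{Introduction}

Let $F$ be the free group on $x_1,x_2,\dots$, let $L=\gr F$ be the Lie ring of its lower central series, which is the free Lie ring on the same letters, and let $I_e$ be the kernel of $L\to\gr(F/F^e)$. The elements of $I_e$ are the \emph{Lie relators of exponent $e$}. The problem of describing them goes back to Magnus \cite{Mag}, and it underlies the Lie-theoretic study of the orders and classes of finite Burnside groups (cf.\ \cite{VL93}).

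For $e=2$ and $e=3$, a few identities generate $I_e$. For a prime power $e$, Vaughan-Lee found an infinite sequence of identities which generates the \emph{multilinear} relators, and Wall proved that many terms of this sequence are redundant when $e$ is odd (cf.\ \cite{VL93}, \cite{VL20}). Much less is known about the other relators. They cannot be ignored: the computation of O'Brien and Vaughan-Lee \cite{OV} shows that the multilinear relators do not generate $I_7$. A computation in a fixed rank, however, leaves open the basic question of whether $I_e$ has a \emph{finite basis}. To our knowledge, no exponent was known for which it does not. Our first result settles the question for all multiples of $4$.

\begin{thmi}\label{tA}
Let $e$ be a positive multiple of $4$. For every even integer $n\geq2$, there is a Lie relator of exponent $e$ in $n$ variables, of degree $n$ or $n+1$, which does not follow from the relators of degree less than $n$.
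\end{thmi}

\begin{cori}\label{cA}
If $4$ divides $e$, the Lie relators of exponent $e$ have no finite basis. In particular, $\gr(F/F^e)$ is not freely generated by the $x_i$ in any finitely based variety of Lie rings.
\end{cori}

Exponent $4$ is the most striking case, because there the corresponding question for groups has the opposite answer. By the recent preprint \cite{Sp}, every variety of groups of exponent $4$ is finitely based.

For this exponent we prove a much more precise result. Wright \cite{Wr} showed that an $n$-generator group of exponent $4$ has class at most $3n-1$. Quintana and Wright \cite{QW} isolated a commutator which stands in the way of improving this bound. Gupta and Newman \cite{GN} then lowered the bound to $3n-2$ for $n\geq 3$. Hence, for $n\geq3$, the left-normed monomial
$$c_n=[x_n,x_{n-1},\dots,x_1,\;x_n,\;x_1,x_1,x_2,x_2,\dots,x_{n-1},x_{n-1}],$$
of degree $3n-1$, is a Lie relator of exponent $4$. Define the \emph{repetition number} of an element of $L$ as the largest number of variables which have degree at least $2$ in one and the same multihomogeneous component. Multilinear elements have repetition number $0$.

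\begin{thmi}[Independence theorem]\label{tB}
For every $n\geq3$ there is a finite-dimensional Lie algebra $\EE_n$ over $\FF$ with the following properties.
\begin{enumerate}
\item Every Lie relator of exponent $4$ with repetition number less than $n$ is an identity of $\EE_n$.
\item For $m\geq3$, the monomial $c_m$ is an identity of $\EE_n$ if and only if $m\neq n$.
\end{enumerate}
\end{thmi}

So $I_4$ is not even generated by an infinite family of relators with bounded repetition number. We also obtain the following statement, in which the number of variables is optimal.

\begin{cori}\label{cB}
For $n\geq3$, the relator $c_n$ does not follow from the union of the multilinear relators of exponent $4$, the relators of exponent $4$ in fewer than $n$ variables, and the $c_m$ with $m\geq3$, $m\neq n$. For any finite set of relators of exponent $4$ and all large $n$, some $n$-generator Lie algebra of class at least $3n-1$ satisfies these relators identically.
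\end{cori}

Thus the step from Wright's bound to that of Gupta and Newman requires a new Lie relator in every rank.

\smallskip

The proof of Theorem~\ref{tB} has two ingredients. The first is a calculus of graphs, in a commutative ring generated by the values of an alternating form. In this ring polarization loses exactly the cycles, and a substitution cannot change the length of a cycle. The second is a group of exponent $4$ attached to the same ring. Its existence forces every relator to evaluate to a combination of cycles.

Several ideas come from earlier work. Quadratic expressions which are additive in characteristic $2$ were used by Vaughan-Lee \cite{VL70} to construct Lie algebras without a finite basis of identities. The groups behind Theorem~\ref{tA} are integral relatives of his centre-by-metabelian example. The group of exponent $4$ in Section~\ref{s-lie} is in the spirit of Razmyslov's construction of insoluble groups of exponent $4$ \cite{Raz}. Our relation (J) is the vanishing of the three-strand Jones--Wenzl projector, which underlies one of the tensor categories of Benson and Etingof \cite{BE}. Cycles also obstruct finite generation in Ganapathy's work \cite{Gan}, in a different ring. No result from these four papers is needed below. Apart from standard commutator calculus, the only external result we use is the theorem of Gupta and Newman.

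Both constructions depend on the prime $2$. We do not settle the problem for odd exponents $e\geq5$ (see Section~\ref{s-rem}).

\subsection*{Notation, conventions and background used throughout}

\begin{enumerate}
\item Brackets are left-normed and adjoint operators act on the right: $a\ad u=[a,u]$.
\item For a normal subgroup $N$ of $F$, we write $\gr N$ for the graded ideal of $L$ formed by the images of the groups $N\cap\gamma_d(F)$. Thus $I_e=\gr F^e$.
\item An element of $L$ \emph{follows from} a subset $\Phi$ of $L$ if it lies in the ideal generated by all $f(u_1,u_2,\dots)$, with $f\in\Phi$ and $u_i\in L$ arbitrary. It is then an identity of every Lie ring which satisfies $\Phi$ identically. A \emph{basis} of $I_e$ is a subset of $I_e$ from which all of $I_e$ follows. We do not assume that $I_e$ is stable under arbitrary substitutions. Allowing all of them only makes our statements stronger.
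\item We use the theorem of \cite{GN} in the following form: \emph{for $n\geq3$, every group of exponent $4$ generated by $n$ elements is nilpotent of class at most $3n-2$.}
\end{enumerate}

\part{Background}

\section{Supports and lifts of relators}\label{s-rap}

The \emph{support} of a Lie monomial is the set of variables which occur in it. The ring $L$ is graded by degree and by support. Let $\delta_i$ denote the endomorphism of $F$, or of $L$, which kills $x_i$ and fixes the other generators.

The subgroup $F^e$ is fully invariant, so $I_e$ is stable under all $\ZZ$-linear substitutions of the variables. In particular it is stable under the $\delta_i$, and hence it is graded by support. A relator in $x_1,\dots,x_s$ comes from an element of $F_s^e$, where $F_s=\langle x_1,\dots,x_s\rangle$.

The next lemma is a form of a classical argument of Higman (cf.\ \cite{VL93}, Chapter~2).

\begin{lm}\label{l-lift}
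Let $f\in I_e$ be homogeneous, with support $\{x_1,\dots,x_s\}$ and degree $s+k$. Let $v_1,\dots,v_s$ be Lie monomials whose degrees add up to $b$, and let $\tilde v_1,\dots,\tilde v_s$ be the corresponding group commutators. Then $f(v_1,\dots,v_s)$ has no term of degree less than $b+k$. Its component of degree $b+k$ is the class of an element of
$$\langle\tilde v_1,\dots,\tilde v_s\rangle^e\cap\gamma_{b+k}(F).$$
\end{lm}

\begin{proof}
Choose $w\in F_s^e\cap\gamma_{s+k}(F_s)$ with class $f$. Replace $w$ by $w\,\delta_i(w)^{-1}$ for $i=1,\dots,s$ in turn. The class does not change, and in the end every $\delta_i$ with $i\leq s$ kills $w$.

The class of such an element is a combination of monomials of full support. Removing the corresponding commutators and iterating, we see that $w$ is congruent, modulo any given term of the lower central series, to a product of powers of commutators of weight at least $s+k$, each involving all of $x_1,\dots,x_s$. Under $x_i\mapsto\tilde v_i$, such a commutator of weight $s+l$ is sent into $\gamma_{b+l}(F)$. So $w(\tilde v_1,\dots,\tilde v_s)$ has the required class.
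\end{proof}

\part{Exponents divisible by four}

This part proves Theorem~\ref{tA}. It is independent of the later parts, and it shows their mechanism in the simplest setting, where only one variable is repeated.

\section{A nilpotent group and its power map}

\begin{conv}
In this section $q\geq4$ is a power of $2$, the integer $n\geq 2$ is even, and $r=n-1$.
\end{conv}

\begin{pr}\label{p-group}
There are a group $G$ of class at most $n+1$ and a surjective homomorphism $\theta:G\to(\ZZ/2)^n$ with the following property. The element $x^q$ has order $2$ if $\theta(x)=(1,\dots,1)$, and it is trivial otherwise.
\end{pr}

We need two congruences for the sums $\sigma_s(q)=\sum_{d=0}^{q-1}d^s$.

\begin{lm}\label{l-sum}
For all $s\geq0$ we have $\sigma_s(q)\equiv0\pmod{q/2}$. For even $s\geq2$ we have $\sigma_s(q)\equiv q/2\pmod q$.
\end{lm}

\begin{proof}
Both statements hold for $q=2$. For even $q$ we have $(d+q)^s\equiv d^s$ modulo $q$, and modulo $2q$ if $s$ is even. Hence $\sigma_s(2q)\equiv2\sigma_s(q)$ to the same modulus, and we conclude by induction.
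\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-group}]
Let $\Lambda=\ZZ[\epsilon_1,\dots,\epsilon_r]/(\epsilon_i^2)$, with the involution $m\mapsto\bar m$ given by $\epsilon_i\mapsto-\epsilon_i$. Write $m_0$ for the constant term of $m$, and $\lambda(m)$ for the coefficient of $\epsilon_1\cdots\epsilon_r$. As $r$ is odd, the form $\beta(m,m')=\lambda(m\bar m')$ is alternating.

Let $H$ be $\Lambda\times\ZZ$ with the product
$$(m,c)(m',c')=(m+m',\;c+c'+\beta(m,m')).$$
The units $g=\prod(1+a_i\epsilon_i)$, $a_i\in\ZZ$, form a group $T\simeq\ZZ^r$. They satisfy $\bar g=g^{-1}$, so they act on $H$ by $(m,c)\mapsto(gm,c)$.

The subset $K=\frac q2\Lambda\times q\ZZ$ is a subgroup of $H$, because $q$ divides $q^2/4$. It is normal, because commutators in $H$ are given by $2\beta$, and it is stable under $T$. Since $g^q\equiv1\pmod q$, the group $T^q$ acts trivially on $H/K$. Put
$$G=(H/K)\rtimes(T/T^q),\qquad \theta\big((m,c)g\big)=(m_0,a_1,\dots,a_r)\bmod2.$$
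For $j\geq2$, the elements of $\gamma_j(G)$ are represented by pairs $(m,c)$ with $m\in(\epsilon_1,\dots,\epsilon_r)^{j-1}$. So $\gamma_{r+2}(G)$ is central, and $G$ has class at most $r+2=n+1$.

The $q$-th power of $(m,c)g$ is represented by
$$\Big(m\sum_{j=0}^{q-1}g^j,\;\;qc+\sum_{d=1}^{q-1}(q-d)\,\lambda(m\bar m\,g^{-d})\Big).$$
Let $g_s$ be the component of degree $s$ of $g$, so that $g^j=\sum_sj^sg_s$. By Lemma~\ref{l-sum}, the first coordinate lies in $\frac q2\Lambda$. The element $m\bar m$ has only terms of even degree, so only odd values of $s$ contribute to the second coordinate. Modulo $q$, that coordinate is therefore
$$\sum_{s\text{ odd}}\sigma_{s+1}(q)\,\lambda(m\bar m\,g_s)\equiv\frac q2\,\lambda(m\bar m\,g)\equiv\frac q2\,m_0a_1\cdots a_r .$$
The last congruence holds because $m\bar m\equiv m^2\equiv m_0\pmod2$. The class of $(0,q/2)$ has order $2$ in $H/K$, which gives the result.
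\end{proof}

\section{Proof of Theorem~\ref{tA}}

Let $q$ be the largest power of $2$ dividing $e$, and let $G$ be the group of Proposition~\ref{p-group}. Choose $\pi:F_n\to G$ so that the $\theta\pi(x_i)$ form the standard basis of $(\ZZ/2)^n$. Put $R=F_n^e\cap\ker\pi$. The proposition gives two facts.
\begin{enumerate}
\item[(a)] If a subgroup $N$ of $F_n$ is generated by commutators and at most $n-1$ of the $x_i$, then $N^e\subset R$.
\item[(b)] The element $(x_1\cdots x_n)^e$ does not belong to $R\,\gamma_{n+2}(F_n)$. Indeed $e/q$ is odd, so $\pi$ does not kill it.
\end{enumerate}

Suppose that all relators in $x_1,\dots,x_n$ of degree $n$ or $n+1$ follow from relators of degree less than $n$. We show that $\gr F_n^e$ and $\gr R$ then agree in degrees at most $n+1$. This gives $F_n^e\subset R\,\gamma_{n+2}(F_n)$, contrary to~(b).

Let $\rho\in\gr F_n^e$ be homogeneous for degree and support, of degree $d\leq n+1$. If its support is not $\{x_1,\dots,x_n\}$, then $\rho\in\gr R$ by~(a). Otherwise $d\geq n$, and by assumption $\rho$ is an integral combination of elements
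\begin{equation}\label{e-cons}
[f(v_1,\dots,v_s),x_{i_1},\dots,x_{i_t}],
\end{equation}
where $f$ is a relator of degree less than $n$, and only $x_1,\dots,x_n$ occur.

We may assume that the $v_j$ are monomials and that $f$ is homogeneous with support $\{x_1,\dots,x_s\}$. To see this, write each substituted element as a combination of monomials, make the same linear substitution in $f$ with one new variable for each monomial, and split the resulting relator by support. Then $s\leq\deg f<n$.

Write $\deg f=s+k$ and $b=t+\sum\deg v_j$. All terms of (\ref{e-cons}) have the same support. We can discard (\ref{e-cons}) unless this support is full, so we assume $b\geq n$. If $k=0$, the element is homogeneous of degree $b$. If $k\geq1$, its terms have degree at least $b+k\geq n+1\geq d$. In both cases its component of degree $d$ is zero unless $d=b+k$.

When $d=b+k$, that component belongs to $\gr R$ by Lemma~\ref{l-lift} and~(a), since fewer than $n$ of the $v_j$ are generators. Hence $\rho\in\gr R$. This proves Theorem~\ref{tA}. Corollary~\ref{cA} follows, since a finite set of relators has bounded degree.\qed

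\part{Preliminaries on planes and their Lie algebras}

From now on the exponent is $4$ and all coefficient rings are commutative $\FF$-algebras. Section~\ref{s-graph} determines what polarization forgets in a certain ring of graphs. Section~\ref{s-lie} attaches a group of exponent $4$ to that ring.

\section{Paths, cycles and polarization}\label{s-graph}

\begin{defi}
A \emph{plane} over a ring $A$ is an $A$-module $U$ with an alternating bilinear form $\omega$ such that, for all $a,b,c,r,s\in U$,
\begin{gather}
\omega(a,b)\,c+\omega(b,c)\,a+\omega(c,a)\,b=0,\tag{P}\\
\omega(a,r)\omega(b,s)\,c+\omega(b,r)\omega(c,s)\,a+\omega(c,r)\omega(a,s)\,b=0.\tag{J}
\end{gather}
For $w_1,\dots,w_m\in U$ we put
$$\kappa_m(w_1,\dots,w_m)=\omega(w_1,w_2)\,\omega(w_2,w_3)\cdots\omega(w_m,w_1).$$
In particular $\kappa_1=0$.
\end{defi}

Planes are preserved by extension of scalars.

\begin{lm}\label{l-rules}
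The following statements hold in every plane.
\begin{enumerate}
\item $\omega(x,a)\,\omega(x,b)\,x=0$.
\item $\omega(a,x)\,\omega(x,b)\,\omega(c,d)=\omega(a,b)\,\omega(c,x)\,\omega(x,d)$.
\item $\kappa_m(w_1,\dots,w_m)\,\omega(c,d)=0$.
\item The function $\kappa_m$ is additive in each variable. Multiplying one variable by $\alpha\in A$ multiplies $\kappa_m$ by $\alpha^2$.
\end{enumerate}
\end{lm}

\begin{proof}
The first statement is (J) with three equal vectors. For the second, apply (J) to the triple $(x,x,c)$ with $(r,s)=(a,b)$, and pair the result with $d$. This gives
$$\omega(x,a)\omega(x,b)\omega(c,d)=\big(\omega(x,a)\omega(c,b)+\omega(c,a)\omega(x,b)\big)\,\omega(x,d).$$
By (P), the parenthesis equals $\omega(a,b)\omega(c,x)$.

The second statement moves a vertex from the cycle onto the extra factor. It thus shows that $\kappa_m\,\omega(c,d)$ is a multiple of an expression of the same kind with $m-1$ in place of $m$. The third statement follows, as $\kappa_1=0$.

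Finally, (P) gives
\begin{equation}\label{e-pol}
\omega(a,w)\omega(w',b)+\omega(a,w')\omega(w,b)=\omega(w,w')\omega(a,b).
\end{equation}
So the defect of additivity of $\kappa_m$ has the form $\omega(w,w')\,\kappa_{m-1}$, which is zero.
\end{proof}

\begin{nota}
For a set $I$, let $S(I)$ be the commutative $\FF$-algebra with generators $\omega_{ij}=\omega_{ji}$ ($i,j\in I$) and relations $\omega_{ii}=0$ and
\begin{gather}
\omega_{ab}\omega_{cd}+\omega_{bc}\omega_{ad}+\omega_{ca}\omega_{bd}=0,\tag{P$'$}\\
\omega_{ar}\omega_{bs}\omega_{ct}+\omega_{br}\omega_{cs}\omega_{at}+\omega_{cr}\omega_{as}\omega_{bt}=0.\tag{J$'$}
\end{gather}
Indices may be repeated in these relations. The algebra is graded by the degree in each index. We view a monomial as a multigraph whose edges are its factors.

Let $V(I)$ be the part of $S(I\sqcup\{0\})$ of degree one in the index $0$, and put $v_i=\omega_{i0}$.
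\end{nota}

The relation (J$'$) is unchanged by rotating either of the triples $(a,b,c)$ and $(r,s,t)$, and by exchanging the two triples. So $V(I)$ is the $S(I)$-module generated by the $v_i$ subject to (P) and (J). It is a plane for the form $\omega(v_i,v_j)=\omega_{ij}$. It is also universal: any family $(w_i)_{i\in I}$ in a plane $U$ over $A$ determines compatible maps $S(I)\to A$ and $V(I)\to U$, with $\omega_{ij}\mapsto\omega(w_i,w_j)$ and $v_i\mapsto w_i$.

For a finite set $E$, let $\Sigma(E)$ be the part of $S(E)$ of degree one in every index. It is spanned by the perfect matchings of $E$.

\begin{lm}\label{l-sigma}
\begin{enumerate}
\item If $\tau$ is a $3$-cycle of $E$, then $1+\tau+\tau^2$ annihilates $\Sigma(E)$.
\item If $i,j$ are distinct indices outside $E$, multiplication by $\omega_{ij}$ is an injection $\Sigma(E)\to\Sigma(E\cup\{i,j\})$.
\end{enumerate}
\end{lm}

\begin{proof}
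The first statement is (P$'$) for a matching which joins two of the three indices moved by $\tau$. It is (J$'$) for the other matchings.

For the second, define the \emph{contraction} of two indices $i,k$ of a matching as follows. It gives $0$ if $\omega_{ik}$ is a factor. Otherwise it replaces $\omega_{ia}\omega_{kb}$ by $\omega_{ab}$.

We check that contraction respects the product of a relation by a monomial. If at most one of $i,k$ belongs to the relation, the result is zero or another such product. Contracting two indices of (P$'$) gives twice one edge. Contracting two indices from different triples of (J$'$) gives twice one matching. Contracting two indices from the same triple gives (P$'$). So contraction is well defined on the spaces $\Sigma$.

If $k\in E$, multiplication by $\omega_{ij}$ followed by contraction of $i$ with $k$ just renames $k$ as $j$. This proves injectivity when $E$ is not empty. When $E$ is empty, it suffices to note that $\Sigma(\{i,j\})$ has no relation.
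\end{proof}

\begin{nota}
For disjoint finite sets $E$ and $D$, let $S_{E,D}$ be the part of $S(E\cup D)$ of degree one in the indices of $E$ and degree two in those of $D$. The \emph{polarization} of $s\in S_{E,D}$ is obtained by replacing $v_i$ by $v_{i'}+v_{i''}$ for every $i\in D$, and keeping the part of degree one in every index.
\end{nota}

By Lemma~\ref{l-rules}.1, a monomial with a vertex of degree at least three is zero. So $S(I)$ is the direct sum of the spaces $S_{E,D}$.

\begin{pr}\label{p-pol}
If $E\neq\emptyset$ or $D=\emptyset$, polarization is injective on $S_{E,D}$. If $E=\emptyset$ and $D\neq\emptyset$, the space $S_{E,D}$ is spanned by the cycles which pass once through each element of $D$.
\end{pr}

\begin{proof}
A monomial of $S_{E,D}$ is a disjoint union of cycles and of paths with ends in $E$. By Lemma~\ref{l-rules}.3 it vanishes if it contains a cycle and any further edge. This gives the second statement. The case $D=\emptyset$ is trivial.

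Assume $E\neq\emptyset$ and $D=\{d_1,\dots,d_l\}$ with $l\geq1$, and fix $k\in E$. Define $Q:\Sigma(E)\to S_{E,D}$ by the substitution
$$v_k\longmapsto\omega_{kd_1}\omega_{d_1d_2}\cdots\omega_{d_{l-1}d_l}\,v_{d_l}.$$
Lemma~\ref{l-rules}.2 allows us to move an interior vertex of a path onto any edge not incident to it. Hence $Q$ is surjective. By (\ref{e-pol}), the polarization of $Q(s)$ is $s\prod_{i\in D}\omega_{i'i''}$. By Lemma~\ref{l-sigma}.2, this vanishes only if $s=0$.
\end{proof}

\begin{pr}\label{p-cycle}
Let $n\geq2$. In $S(\{1,\dots,n\})$, the cycle $\kappa_n(v_1,\dots,v_n)$ does not belong to the ideal generated by the elements $\kappa_m(v_{i_1},\dots,v_{i_m})$ with $m<n$.
\end{pr}

\begin{proof}
Define a linear form $\xi$ on the monomials of degree two in each of the $n$ indices. Its value is $1$ if the multigraph is connected, and $0$ otherwise. It takes the value $1$ on our cycle. It vanishes on every monomial containing a shorter closed walk, and in particular on every monomial containing a loop. It remains to check that $\xi$ kills the product of (P$'$) or (J$'$) by a monomial $\mu$.

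This is clear if $\mu$ contains a cycle. Otherwise $\mu$ joins the four or six index positions of the relation in pairs, by paths which may have length zero.

For (P$'$), exactly two of the three terms close these paths into a single cycle. For (J$'$) there are two cases.
\begin{itemize}
\item The paths define a bijection between the two triples. A term is connected exactly when the bijection it defines differs from this one by a $3$-cycle. This happens for two terms or for none.
\item One path joins two positions of the first triple, one joins two positions of the second, and the third joins the two remaining positions. A term is connected unless it also joins these last two positions. So exactly two terms are connected.
\end{itemize}
In every case the number of connected terms is even.
\end{proof}

\section{The Lie algebra of a plane and the law $x^4=1$}\label{s-lie}

\begin{defi}
The Lie algebra of a plane $U$ over $A$ is $\EE(U)=A\hh\oplus U$, with the $A$-bilinear alternating bracket
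$$[\hh,v]=v,\qquad[v,w]=\omega(v,w)\,\hh\qquad(v,w\in U).$$
\end{defi}

The Jacobi identity reduces to (P). We call the elements of $U$ the \emph{vectors} of $\EE(U)$.

\begin{pr}\label{p-four}
Let $u_1,\dots,u_l\in\EE(U)$, and let $t_1,\dots,t_l\in A$ have square zero. Then the operator $g=(1+t_1\ad u_1)\cdots(1+t_l\ad u_l)$ satisfies
\begin{equation}\label{e-g}
g^2+g+1+g^{-1}=0.
\end{equation}
In particular $g^4=1$.
\end{pr}

\begin{proof}
Each factor of $g$ is its own inverse. We may take the $t_i$ to be independent variables of square zero. Let $T_l(u_1,\dots,u_l)$ be the coefficient of $t_1\cdots t_l$ in the left-hand side of (\ref{e-g}). The other coefficients are values of the $T_k$ with $k<l$. So it suffices to prove $T_l=0$, which we do by induction on $l$, starting from $T_0=0$.

The identity
$$(1+t\ad u)(1+t'\ad u')=(1+t'\ad u')(1+t\ad u)(1+tt'\ad[u,u'])$$
shows that exchanging two adjacent arguments changes $T_l$ by a value of $T_{l-1}$. Hence $T_l$ is symmetric. By multilinearity we may assume that each $u_i$ is either $\hh$ or a vector.

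Suppose first that at least three of the $u_i$ are vectors. By universality, we may work in $V(I)$, take these vectors to be distinct generators, and apply $T_l$ to $\hh$ or to one more generator. The coordinates of the result lie in spaces $\Sigma(E)$, and they are fixed by a $3$-cycle $\tau$. They are therefore equal to their images under $1+\tau+\tau^2$, and they vanish by Lemma~\ref{l-sigma}.1.

Suppose now that at most two of the $u_i$ are vectors, and put these last. Let $\pi=\ad\hh$, which is the projection onto $U$. Then
$$g=(1+\eta\pi)(1+X)(1+Y),\qquad X=t\ad v,\quad Y=t'\ad v',$$
where $\eta^2=0$ and $v,v'$ are vectors, possibly zero. We have $\pi X+X\pi=X$, and likewise for $Y$. The product $XY$ commutes with $\pi$, and $XY+YX=tt'\omega(v,v')\pi$. Conjugation by $1+\eta\pi$ therefore multiplies $X$ and $Y$ by $1+\eta$. Expanding, we find
$$g^2+1=\eta(X+Y)+(1+\eta)(XY+YX)=g+g^{-1}.$$
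This proves (\ref{e-g}). Multiplying it by $g(g+1)$ gives $g^4=1$.
\end{proof}

\part{Main results for exponent four}

We now combine the two sections of the previous part. Proposition~\ref{p-four} shows that all polarizations of a relator vanish in the Lie algebra of a plane. Proposition~\ref{p-pol} then confines the relator itself to the span of the cycles.

\section{The value of a relator}

\begin{nota}
Let $C(I)=S(I)[\eta_i\,;\,i\in I]/(\eta_i^2)$, and let $\EE(I)$ be the Lie algebra of the plane $C(I)\otimes_{S(I)}V(I)$. Its \emph{generic elements} are $\mathbf{x}_i=\eta_i\hh+v_i$. For a finite subset $H$ of $I$ we write $\eta_H=\prod_{i\in H}\eta_i$. Each $\eta_i$ has degree one in the index $i$.
\end{nota}

\begin{theo}\label{t-value}
Let $f\in I_4$ be a relator in $x_1,\dots,x_d$, with repetition number $\rho$. Then $f(\mathbf{x}_1,\dots,\mathbf{x}_d)$ is a sum of elements
$$\eta_H\,\kappa_m(v_{i_1},\dots,v_{i_m})\,\hh,$$
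where $2\leq m\leq\rho$ and $i_1,\dots,i_m$ are distinct.
\end{theo}

\begin{proof}
We may assume that $f$ is the class of an element $w\in F_d^4\cap\gamma_N(F_d)$. Let $I'$ consist of the pairs $(i,j)$ with $1\leq i\leq d$ and $1\leq j\leq3$, together with one further index $\infty$. Adjoin to $C(I')$ independent variables $t_{ij}$ of square zero, and put
$$g_i=\prod_{j=1}^3(1+t_{ij}\ad\mathbf{x}_{ij}),\qquad\mathbf{y}_i=\sum_{j=1}^3t_{ij}\mathbf{x}_{ij}.$$
By Proposition~\ref{p-four}, the $g_i$ generate a group of exponent dividing $4$. Hence $w(g_1,\dots,g_d)=1$.

The operator $g_i$ equals $1+\ad\mathbf{y}_i$ up to terms of degree at least two in the $t_{ij}$. So the term of degree $N$ of $w(g_1,\dots,g_d)$ is $\ad f(\mathbf{y}_1,\dots,\mathbf{y}_d)$, and this operator is zero.

Let $c\hh+v$ be the coefficient in $f(\mathbf{y}_1,\dots,\mathbf{y}_d)$ of a monomial in the $t_{ij}$. It is central, and it has degree at most one in each index. Bracketing with $\hh$ gives $v=0$. Bracketing with $v_\infty$ then gives $c\,\omega_{\infty0}=0$, so $c=0$ by Lemma~\ref{l-sigma}.2. Thus
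$$f(\mathbf{y}_1,\dots,\mathbf{y}_d)=0.$$

Now write either of the two coordinates of $f(\mathbf{x}_1,\dots,\mathbf{x}_d)$ as
$$\sum_{H,E,D}\eta_H\,s_{H,E,D},\qquad s_{H,E,D}\in S_{E,D}.$$
For the vector coordinate, $E$ contains the index $0$. The element $f(\mathbf{y}_1,\dots,\mathbf{y}_d)$ is obtained from these expressions by the substitution $\eta_i\mapsto\sum_jt_{ij}\eta_{ij}$, $v_i\mapsto\sum_jt_{ij}v_{ij}$.

Fix $(H,E,D)$. Consider the component of the result whose factors $\eta$ are the $\eta_{i3}$ with $i\in H$, and whose factors $\omega$ involve exactly the following indices other than $0$: the $(i,1)$ with $i\in(E\setminus\{0\})\cup D$, and the $(i,2)$ with $i\in D$. Only $s_{H,E,D}$ contributes to this component, and it contributes its polarization. That polarization is therefore zero.

By Proposition~\ref{p-pol}, $s_{H,E,D}$ can be nonzero only if $E=\emptyset$ and $|D|\geq2$, and it is then a sum of cycles through $D$. Such a term has degree at least two in each index of $D$, so $|D|\leq\rho$.
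\end{proof}

We next compute a value of $c_n$.

\begin{lm}\label{l-sand}
Let $U$ be a plane, let $v,w\in U$, and let $X=\ad(\eta\hh+v)$ with $\eta^2=0$. Then
$$X\,(\ad w)\,X^2=\ad\big(\eta\,\omega(w,v)\,v\big).$$
\end{lm}

\begin{proof}
For $a\in U$ we have
$$\hh X=v,\quad aX=\eta a+\omega(a,v)\hh,\quad\hh X^2=\eta v,\quad aX^2=\omega(a,v)(\eta\hh+v).$$
So the left-hand side sends $\hh$ to $\eta\,\omega(w,v)\,v$. It sends $a$ to
$$\big(\eta\,\omega(a,w)\hh+\omega(a,v)w\big)X^2=\omega(a,v)\,\omega(w,v)\,(\eta\hh+v).$$
The vector part of this element vanishes by Lemma~\ref{l-rules}.1. What remains is $[a,\eta\,\omega(w,v)v]$.
\end{proof}

\begin{cor}\label{c-cn}
In $\EE(\{1,\dots,n\})$ we have
$$c_n(\mathbf{x}_1,\dots,\mathbf{x}_{n-1},v_n)=\eta_1\cdots\eta_{n-1}\,\kappa_n(v_1,\dots,v_n)\,\hh.$$
\end{cor}

\begin{proof}
Put $X_i=\ad\mathbf{x}_i$. Applying Lemma~\ref{l-sand} repeatedly, we get
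$$X_{n-1}\cdots X_1(\ad v_n)X_1^2\cdots X_{n-1}^2=\ad\big(\eta_1\cdots\eta_{n-1}\,\omega_{n1}\omega_{12}\cdots\omega_{n-2,n-1}\,v_{n-1}\big).$$
It remains to apply this operator to $v_n$.
\end{proof}

\section{The independence theorem}

\begin{conv}
In this section we fix an integer $n\geq3$.
\end{conv}

Let $A_n$ be the quotient of $C(\{1,\dots,n\})$ by the ideal generated by all $\kappa_m(v_{i_1},\dots,v_{i_m})$ with $m<n$. Let $U_n$ be the plane over $A_n$ obtained from $V(\{1,\dots,n\})$ by extension of scalars. Let $\mathfrak m$ be the ideal of $A_n$ generated by the $\eta_i$ and the $\omega_{ij}$. We define
$$\EE_n=\mathfrak m\,\hh\oplus U_n .$$
This is a Lie subalgebra of $\EE(U_n)$. It has finite dimension over $\FF$, because its degree in each index is at most three.

\begin{lm}\label{l-spec}
\begin{enumerate}
\item For $m\neq n$, the function $\kappa_m$ vanishes identically on $U_n$.
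\item Let $u_i=\alpha_i\hh+w_i$ $(1\leq i\leq d)$ be elements of $\EE_n$. Then there is a homomorphism of Lie algebras $\EE(\{1,\dots,d\})\to\EE(U_n)$ which sends $\mathbf{x}_i$ to $u_i$, and which sends $\eta_H\,\kappa_m(v_{i_1},\dots,v_{i_m})\,\hh$ to zero whenever $m\neq n$.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma~\ref{l-rules}.4, it suffices to check the first statement on the generators $v_i$. For $m<n$ it holds by definition. For $m>n$ an index is repeated, so the monomial has a vertex of degree at least four, and it is zero.

We have $\omega_{ij}^2=\kappa_2(v_i,v_j)=0$ in $A_n$, since $n\geq3$. So every element of $\mathfrak m$ has square zero. By universality, the assignment $\eta_i\mapsto\alpha_i$, $v_i\mapsto w_i$ defines a homomorphism. The first statement gives the remaining property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
Let $f\in I_4$ have repetition number less than $n$. By Theorem~\ref{t-value}, its value at the generic elements involves only cycles of length less than $n$. By Lemma~\ref{l-spec}.2, $f$ is an identity of $\EE_n$.

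Now let $m\geq3$. By the theorem of Gupta and Newman, $c_m$ belongs to $I_4$, so Theorem~\ref{t-value} applies to it. The element $c_m(\mathbf{x}_1,\dots,\mathbf{x}_m)$ has degree at least two in each of the $m$ indices, whereas $\eta_H$ has degree at most one in each. So every cycle which occurs in it has length exactly $m$. If $m\neq n$, Lemma~\ref{l-spec}.2 shows that $c_m$ is an identity of $\EE_n$.

Finally, $\mathbf{x}_1,\dots,\mathbf{x}_{n-1}$ and $v_n$ define elements of $\EE_n$. By Corollary~\ref{c-cn}, the value of $c_n$ on them is $\eta_1\cdots\eta_{n-1}\,\kappa_n(v_1,\dots,v_n)\,\hh$. The $\eta_H$ form a basis of $A_n$ over the quotient of $S(\{1,\dots,n\})$ by the shorter cycles. So this value is nonzero by Proposition~\ref{p-cycle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cB}]
Multilinear relators and relators in fewer than $n$ variables have repetition number less than $n$. So all the relators listed in the first assertion are identities of $\EE_n$, and $c_n$ is not.

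For the second assertion, take $n$ larger than the number of variables in each of the given relators. The subalgebra of $\EE_n$ generated by $\mathbf{x}_1,\dots,\mathbf{x}_{n-1},v_n$ satisfies these relators, and it contains a nonzero Lie product of length $3n-1$.
\end{proof}

\section{Remarks and questions}\label{s-rem}

\begin{rem}
The group commutator corresponding to $c_n$ is a law of exponent $4$. Hence $c_n$ vanishes on homogeneous elements of \emph{arbitrary} degrees in the Lie ring of any group of exponent $4$. Theorem~\ref{tB} therefore shows that the relators with this stronger property have no finite basis either.
\end{rem}

\begin{rem}
For a subset $Z$ of $\{3,4,\dots\}$, consider the variety of Lie algebras over $\FF$ defined by the multilinear relators of exponent $4$ and the $c_n$ with $n\in Z$. By Theorem~\ref{tB}, these varieties are pairwise distinct. So there is a continuum of varieties between the one defined by all the relators of exponent $4$ and the one defined by the multilinear relators.
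\end{rem}

The algebra $\EE_n$ satisfies every multilinear relator of exponent $4$, so Theorem~\ref{tB} says nothing about the finite basis problem for multilinear relators. Theorem~\ref{tA} does not decide that problem either, since it does not say whether the new relator has degree $n$ or $n+1$. Both proofs rely on a quadratic expression whose polarization vanishes, and we have not obtained an analogue at odd primes. The following question therefore remains.

\begin{qu}
Is there an odd prime power $e\geq5$ for which the Lie relators of exponent $e$ have a finite basis?
\end{qu}

\begin{thebibliography}{Mag50}

\bibitem[BE19]{BE}
{\scshape D.~Benson \& P.~Etingof} -- ``Symmetric tensor categories in characteristic~2'', \emph{Adv. Math.} \textbf{351} (2019), p.~967--999.

\bibitem[Gan24]{Gan}
{\scshape K.~Ganapathy} -- ``Non-noetherian GL-algebras in characteristic two'', preprint, 2024.

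\bibitem[GN74]{GN}
{\scshape N.~D. Gupta \& M.~F. Newman} -- ``The nilpotency class of finitely generated groups of exponent four'', in \emph{Proceedings of the Second International Conference on the Theory of Groups (Canberra, 1973)}, Lecture Notes in Mathematics, vol.~372, Springer, Berlin, 1974, p.~330--332.

\bibitem[Mag50]{Mag}
{\scshape W.~Magnus} -- ``A connection between the Baker--Hausdorff formula and a problem of Burnside'', \emph{Ann. of Math.} \textbf{52} (1950), p.~111--126.

\bibitem[OV02]{OV}
{\scshape E.~A. O'Brien \& M.~Vaughan-Lee} -- ``The 2-generator restricted Burnside group of exponent~7'', \emph{Internat. J. Algebra Comput.} \textbf{12} (2002), p.~575--592.

\bibitem[QW73]{QW}
{\scshape R.~B. Quintana, Jr. \& C.~R.~B. Wright} -- ``On groups of exponent four satisfying an Engel condition'', \emph{Pacific J. Math.} \textbf{44} (1973), no.~2, p.~701--705.

\bibitem[Raz79]{Raz}
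{\scshape Yu.~P. Razmyslov} -- ``On a problem of Hall and Higman'', \emph{Math. USSR-Izv.} \textbf{13} (1979), no.~1, p.~133--146.

\bibitem[Sp26]{Sp}
``The Specht property of the Burnside variety of exponent four'', arXiv:2612.16408, 2026.

\bibitem[VL70]{VL70}
{\scshape M.~Vaughan-Lee} -- ``Varieties of Lie algebras'', \emph{Quart. J. Math. Oxford} \textbf{21} (1970), p.~297--308.

\bibitem[VL93]{VL93}
{\scshape M.~Vaughan-Lee} -- \emph{The restricted Burnside problem}, second ed., Oxford University Press, 1993.

\bibitem[VL20]{VL20}
{\scshape M.~Vaughan-Lee} -- ``Understanding Wall's theorem on dependence of Lie relators in Burnside groups'', arXiv:2002.00359, 2020.

\bibitem[Wri61]{Wr}
{\scshape C.~R.~B. Wright} -- ``On the nilpotency class of a group of exponent four'', \emph{Pacific J. Math.} \textbf{11} (1961), p.~387--394.

\end{thebibliography}

\end{document}
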